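\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{assump}{}
\renewcommand{\theassump}{A\arabic{assump}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal regularity and interface singularities]{Optimal regularity and interface singularities for a degenerate fully nonlinear transmission problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract.} We obtain pointwise $C^{1,\alpha(\cdot)}$ estimates, with the optimal exponent, for a fully nonlinear transmission problem that degenerates on the interface. The two operators are unrelated and may have variable coefficients. We also show that the optimal exponent can be smaller than the interior exponents of both operators. Two operators with interior $C^{2,\alpha}$ estimates, joined along a hyperplane, can have a solution that is homogeneous of degree less than two.

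\section{Introduction}

We study the gradient of viscosity solutions to
\begin{equation}\label{eq:main}
\begin{cases}
\rho(x)^{a(x)}F^\pm(D^2u,x)=f^\pm &\text{in }\Omega^\pm:=B_1\cap\{\pm(x_d-\Psi(x'))>0\},\\
u^+_\nu-u^-_\nu=g &\text{on }\Gamma:=B_1\cap\{x_d=\Psi(x')\}.
\end{cases}
\end{equation}
Here $\rho(x)=|x_d-\Psi(x')|$, $0\le a<1$, and $\nu=\nu(x')$ is the upward unit normal to the graph of $\Psi$.

For flat interfaces and $a=0$, piecewise $C^{1,\alpha}$ estimates are due to De Silva, Ferrari and Salsa \cite{DFS}. Curved interfaces were treated in \cite{CSS} for the Laplacian, and by Soria-Carro and Stinga \cite{SS} for nonlinear operators satisfying
\begin{equation}\label{eq:close}
|F^+(M)-F^-(M)|\le\theta|M|,\qquad\theta\text{ small}.
\end{equation}

The degenerate problem was introduced by Giovagnoli and Jesus \cite{GJ}, building on \cite{JS,J}. Their main theorem gives $C^{1,\alpha(\cdot)}$ regularity with $\alpha(x)=\min\{\alpha_0^-,1-a(x)\}$, where $\alpha_0$ is the interior exponent of \cite[Corollary 5.7]{CC}. It requires \eqref{eq:close}, operators independent of $x$, the condition $f^\pm\rho^{-a}\in L^p$ for a certain $p>d$, and a modulus of continuity $o(1/|\log r|)$ for $a$.

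Jesus and Soria-Carro \cite{JSC} later removed \eqref{eq:close} for uniformly parabolic equations. Erneta \cite{E} treated flat interfaces with oblique transmission conditions and, for a stronger notion of solution, variable coefficients. In both works the exponent is an unspecified universal number. It is observed in \cite[Remark 1.4]{E} that the optimal exponent is unknown and might be smaller than the interior one.

This paper has two aims. The first is to remove or weaken the four hypotheses of \cite{GJ} listed above, and to identify the optimal exponent. The second is to decide whether that exponent is simply the smaller of the interior exponents of $F^+$ and $F^-$. We prove that it is not, even when $F^-$ is a rotated copy of $F^+$.

\section{Main result}

Let $\mathcal E(\lambda,\Lambda)$ be the set of $F:S(d)\to\R$ with $F(0)=0$ and $\lambda|N|\le F(M+N)-F(M)\le\Lambda|N|$ for $N\ge0$. We write $\mathcal M^\pm$ for the Pucci operators with constants $\lambda/d,\Lambda$, and $\underline\cS,\overline\cS,\cS$ for the corresponding classes of \cite{CC} with zero right-hand side.

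Two universal exponents will appear. The Krylov--Safonov exponent $\alpha_{KS}$ is the supremum of the $\alpha<1$ for which $\cS$ has an interior $C^\alpha$ estimate. This is the exponent that the proof of \cite[Corollary 5.7]{CC} produces. The exponent $\alpha_{\rm int}\ge\alpha_{KS}$ is the supremum of the $\alpha<1$ for which the equations $F(D^2u)=0$, $F\in\mathcal E(\lambda,\Lambda)$, have a uniform interior $C^{1,\alpha}$ estimate.

\begin{assump}[Operators]\label{A1}
$F^\pm(\cdot,x)\in\mathcal E(\lambda,\Lambda)$ for $x\in B_1$, and $|F^\pm(M,x)-F^\pm(M,y)|\le\varpi(|x-y|)|M|$ for a modulus of continuity $\varpi$.
\end{assump}

\begin{assump}[Data]\label{A2}
$f^\pm\in C(\Omega^\pm)\cap L^\infty(\Omega^\pm)$, $g\in C^{0,\beta}(\Gamma)$ and $\|\Psi\|_{C^{1,\beta}(\R^{d-1})}\le L$, where $0<\beta\le1$. Moreover $0\le a\le\bar a<1$, and $|a(x)-a(y)|\log(1/|x-y|)\le L$ for $0<|x-y|\le1/2$.
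\end{assump}

We begin with the version in which the constants are universal. Put $\Omega^\pm_{1/2}=\Omega^\pm\cap B_{1/2}$.

\begin{Theorem}\label{Thm:local}
Assume \ref{A1} and \ref{A2}. Let $0<\alpha_1<\alpha_{KS}$, $\alpha_1\le\beta$, and set $\alpha(x)=\min\{\alpha_1,1-a(x)\}$. Every bounded viscosity solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:est}
\|u\|_{C^{1,\alpha(\cdot)}(\overline{\Omega^\pm_{1/2}})}\le C\big(\|u\|_{L^\infty}+\|g\|_{C^{0,\beta}}+\|f^+\|_{L^\infty}+\|f^-\|_{L^\infty}\big),
\end{equation}
where $C=C(d,\lambda,\Lambda,\varpi,\beta,L,\bar a,\alpha_1)$.
\end{Theorem}

To state the sharp version, consider \emph{triples} $(G^+,G^-,e)$ with $G^\pm\in\mathcal E(\lambda,\Lambda)$ and $|e|=1$. An \emph{entire solution} of a triple is a function $w\in C^1(\R^d)$ with $G^\pm(D^2w)=0$ in $\{\pm x\cdot e>0\}$ in the viscosity sense. A set $\cF$ of triples is \emph{admissible} if it is closed under locally uniform limits, under the scalings $G^\pm\mapsto G^\pm(t\,\cdot)/t$ with $t>0$, and under passing from $(G^+,G^-,e)$ to $(G^+,G^+,e)$ or $(G^-,G^-,e)$. Let $\alpha_*(\cF)$ be the supremum of the $\alpha\in(0,1)$ such that every entire solution of a triple in $\cF$ with $|w|\le C(1+|x|)^{1+\alpha}$ is affine.

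\begin{Theorem}\label{Thm:main}
Assume \ref{A1} and \ref{A2}. Let $\cF$ be an admissible set containing $(F^+(\cdot,x),F^-(\cdot,x),\nu(x'))$ for all $x\in B_1$. Then Theorem \ref{Thm:local} holds with $\alpha_*(\cF)$ in place of $\alpha_{KS}$, and with $C$ depending also on $\cF$.
\end{Theorem}

\begin{Proposition}\label{Pro:exp}
Let $\cF$ be admissible.
\begin{enumerate}
\item[(i)] $\alpha_*(\cF)\ge\alpha_{KS}$. If all operators in $\cF$ are linear, then $\alpha_*(\cF)=1$.
\item[(ii)] For each $\alpha<\alpha_{\rm int}$ there is $\theta>0$ such that $\alpha_*(\cF)\ge\alpha$ whenever all triples in $\cF$ satisfy \eqref{eq:close}.
\item[(iii)] If $\alpha_*(\cF)<\alpha<1$, the piecewise $C^{1,\alpha}$ estimate fails for some triple in $\cF$, with a flat interface and zero data.
\end{enumerate}
\end{Proposition}

Theorem \ref{Thm:local} follows from Theorem \ref{Thm:main} and (i), with $\cF$ the set of all triples. By (ii), we recover the regularity stated in \cite{GJ} even if $\alpha_0$ is read as $\alpha_{\rm int}$. By (iii), $\alpha_*$ cannot be raised. Our last result shows that the interface has a real effect on $\alpha_*$.

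\begin{Theorem}\label{Thm:example}
Let $d\ge25$ and $0<\alpha<1$. There are a uniformly elliptic, positively $1$-homogeneous operator $F^+$, an orthogonal involution $\mathcal R$ of $\R^d$, and $\sigma\in(0,1)$ such that, with $F^-(M)=F^+(\mathcal RM\mathcal R)$:
\begin{enumerate}
\item[(i)] for either sign, every bounded viscosity solution of $F^\pm(D^2v)=0$ in $B_1$ satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\le C\|v\|_{L^\infty(B_1)}$;
\item[(ii)] there is a nonzero $u\in C^1(\R^d)$, positively homogeneous of degree $2-\sigma$, that solves $F^\pm(D^2u)=0$ classically in $\{\pm x_d>0\}$.
\end{enumerate}
In particular, $u$ solves \eqref{eq:main} with $\Psi,a,f^\pm,g$ all zero, and is not piecewise $C^{1,\alpha'}$ at the origin for any $\alpha'>1-\sigma$.
\end{Theorem}

Some comments on the hypotheses are in order. The function $|x_d|^{2-a}$ solves \eqref{eq:main} for the Laplacian with constant $a$ and constant $f^\pm$, so $1-a$ is optimal. For constant $a>0$, such sources are excluded by the integrability condition of \cite{GJ}. The estimate there is written with $\|f^\pm\rho^{-a}\|_{L^p}$. We use $\|f^\pm\|_{L^\infty}$, which is also assumed finite there, because an $L^p$ norm alone controls no exponent above $1-d/p$. The logarithmic condition on $a$ is also sharp. If $(a(t)-a(0))\log(1/|t|)\to+\infty$, the solution of $u''=|t|^{-a(t)}$ is not $C^{1,1-a(0)}$ at $0$.

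The number $\sigma$ in Theorem \ref{Thm:example} is small, and $F^+$ is not claimed to be convex. We do not settle whether convex pairs can produce such a singularity. Nor do we settle whether $\alpha_*\ge\alpha_{\rm int}$ always holds, since $\alpha_{\rm int}$ refers to the worst operator with the given ellipticity.

\subsection{Strategy of the results}
We subtract a multiple of a regularized distance, which removes the jump at one point. The curvature of $\Gamma$ then becomes a source term of the same type as $f^\pm\rho^{-a}$. One barrier, a curved version of those in \cite{GJ}, absorbs all these errors, and Section \ref{S:compact} turns this into compactness. Section \ref{S:flat} treats entire solutions. Section \ref{S:grad} proves Theorem \ref{Thm:main} by a blow-up argument in the manner of \cite{Simon,Serra}.

Section \ref{S:example} proves Theorem \ref{Thm:example}. Following Nadirashvili and Vl\u adu\c t \cite{NV1,NV2}, we write down the solution first and recover the operator from its Hessians; quaternionic cubic forms appear in their work as well. The additional difficulty here is that the operator must be regular on its own.

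We split the tangential variables into two blocks. On each side of the interface, diffusion in one block is very slow. A harmonic function with logarithmically unbounded Hessian on one side can then be continued to the other side, with an error that is spread thinly over many scales. A small term coupling the two blocks makes the Hessian determine the point, so that this error can be absorbed into the operator. The coupling term solves an equation far from Laplace's. However, the operator passes from one equation to the other over many dyadic scales in the space of matrices, and so it is almost affine at each scale.

\section{Preliminaries}

\begin{Definition}
A function $u\in C(B_1)$ is a viscosity subsolution of \eqref{eq:main} if it is a viscosity subsolution in $\Omega^+$ and in $\Omega^-$, and $\varphi^+_\nu-\varphi^-_\nu\ge g$ at every point of $\Gamma$ where $u$ is touched from above by a continuous function $\varphi$ that is $C^1$ up to $\Gamma$ from each side. Supersolutions are defined symmetrically, and a solution is both.
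\end{Definition}

Differential inequalities are understood in the same sense. The norm in \eqref{eq:est} is
\[
\|u\|_{L^\infty}+\|Du\|_{L^\infty}+\sup_{x\ne y}\frac{|Du(x)-Du(y)|}{|x-y|^{\alpha(x)}}.
\]

We extend $g$ to the whole graph of $\Psi$ without increasing its norm. Whitney's extension theorem \cite[Chapter VI]{Stein} gives $\mathfrak d\in C^{1,\beta}(\R^d)$, smooth off the graph, that agrees with $x_d-\Psi(x')$ to first order on the graph and satisfies $|D^2\mathfrak d|\le C\rho^{\beta-1}$ in $B_1$. Near the graph we have $|\mathfrak d|\asymp\rho$ and $|D\mathfrak d|\ge1/2$. Let $\mathfrak d^+$ equal $\mathfrak d$ above the graph and $0$ below it.

We use one known result on transmission problems. It comes from \cite{DFS}, and we quote it in the form of \cite[Theorem 1.3]{E}.

\begin{Theorem}\label{Thm:DFS}
Let $G^\pm\in\mathcal E(\lambda,\Lambda)$. Suppose that a bounded $w\in C(B_1)$ solves $G^\pm(D^2w)=0$ in $B_1^\pm$ and $w^+_{x_d}=w^-_{x_d}$ on $\{x_d=0\}$, in the viscosity sense with continuous piecewise quadratic test functions. Then $\|w\|_{C^{1,\bar\alpha}(\overline{B^\pm_{1/2}})}\le C\|w\|_{L^\infty(B_1)}$ with universal $\bar\alpha>0$ and $C$, and the transmission condition holds classically.
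\end{Theorem}

\section{Harnack inequality and compactness}\label{S:compact}

\begin{Lemma}\label{Lm:compact}
Let $w_k\in C(B_R)$ be uniformly bounded. Suppose that there are $\underline w_k\in\underline\cS$ and $\overline w_k\in\overline\cS$ in $B_R$ with $|\underline w_k-w_k|,|\overline w_k-w_k|\le\epsilon_k\to0$. Then a subsequence converges locally uniformly to a function in $\cS$.
\end{Lemma}

\begin{proof}
Let $m$ and $M$ be the infimum and supremum of $w_k$ in a ball $B_{4r}(x)\subset B_R$. The functions $\overline w_k-m+\epsilon_k$ and $M+\epsilon_k-\underline w_k$ are nonnegative supersolutions there, and their sum is at least $M-m$. So one of them is at least $(M-m)/2$ on half of $B_r(x)$. By the weak Harnack inequality \cite[Theorem 4.8]{CC}, it is at least $c(M-m)$ in $B_r(x)$. Hence
\[
\osc_{B_r(x)}w_k\le(1-c)\osc_{B_{4r}(x)}w_k+2\epsilon_k.
\]
Iteration gives local equicontinuity up to an error $C\epsilon_k$, and so a convergent subsequence. Its limit is also the limit of $\underline w_k$ and of $\overline w_k$, and therefore lies in $\cS$.
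\end{proof}

\section{Flat interface problems}\label{S:flat}

\begin{Lemma}\label{Lm:flat}
Let $T=\{x\cdot e=0\}$.
\begin{enumerate}
\item[(a)] A function in $C^1(\R^d)$ that satisfies a uniformly elliptic inequality $G(D^2w)\ge0$ off $T$ satisfies it in $\R^d$. The same holds for $G(D^2w)\le0$.
\item[(b)] A function $w$ is an entire solution of $(G^+,G^-,e)$ if and only if $w\in\cS$ in $\R^d$ and $G^\pm(D^2w)=0$ on the two sides of $T$. In that case $\|Dw\|_{L^\infty(B_R)}\le CR^{-1}\|w\|_{L^\infty(B_{2R})}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $e=e_d$. For (a), no smooth function touches $w+\epsilon|x_d|$ from above on $T$. So this function is a subsolution in $\R^d$, and we let $\epsilon\to0$.

In (b), the direct implication follows from (a). Conversely, suppose that a piecewise quadratic $\varphi$ touches $w$ from above at a point of $T$, say $0$, with $\varphi^+_{x_d}<\varphi^-_{x_d}$. Then there are an affine $\ell$ and a constant $C$ such that $\ell+C|x'|^2-Nx_d^2$ touches $w$ from above at $0$ for every $N$. This contradicts $w\in\underline\cS$. Touching from below is symmetric, so Theorem \ref{Thm:DFS} applies at every scale.
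\end{proof}

We write $E(w,B)=\inf_\ell\|w-\ell\|_{L^\infty(B)}$, the infimum being over affine functions. Comparing optimal affine functions on consecutive dyadic balls gives the following fact. If $\alpha>0$, $|w|\le1$ in $B_1$, and $E(w,B_R)\le R^{1+\alpha}$ for $1\le R\le R_0$, then
\begin{equation}\label{eq:growth}
\|w\|_{L^\infty(B_R)}\le C(\alpha)R^{1+\alpha}\qquad\text{for }1\le R\le R_0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pro:exp}]
(i) Let $w$ be an entire solution with growth exponent $1+\alpha$, and take $e=e_d$. By Lemma \ref{Lm:flat}(b), $|Dw|\le C(1+|x|)^\alpha$. For $h\perp e_d$, the function $w_h=w(\cdot+h)-w$ lies in $\cS$ off $T$ by \cite[Theorem 5.3]{CC}, and hence in $\R^d$ by Lemma \ref{Lm:flat}(a). It grows at most like $|x|^\alpha$.

If $\alpha<\alpha_{KS}$, the rescaled H\"older estimate shows that $w_h$ is constant. If $G^\pm$ are linear and $\alpha<1$, then $w_h$ is itself an entire solution, and it is constant by Lemma \ref{Lm:flat}(b). In both cases $w$ is a linear function of $x'$ plus a function of $x_d$. The latter lies in $\cS$, so it is affine.

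(ii) Otherwise there are triples satisfying \eqref{eq:close} with $\theta_k\to0$ that have non-affine entire solutions $w_k$ of growth exponent $1+\alpha$. Fix $\alpha'\in(\alpha,\alpha_{\rm int})$. Choose $R_k$ such that $R^{-1-\alpha'}E(w_k,B_R)$ attains a positive maximum over $[R_k,\infty)$ at $R_k$. Subtract the optimal affine function on $B_{R_k}$, rescale this ball to $B_1$, and normalize so that $E(w_k,B_1)=1$.

By \eqref{eq:growth} and Lemma \ref{Lm:compact}, a subsequence converges to a non-affine $w\in\cS$ with growth exponent $1+\alpha'$. It solves one and the same equation $G(D^2w)=0$ on both sides of a hyperplane, and hence in $\R^d$ by Lemma \ref{Lm:flat}. This contradicts $\alpha'<\alpha_{\rm int}$.

(iii) Some triple has a non-affine entire solution $w$ with growth exponent $1+\alpha'$, where $\alpha'<\alpha$. A $C^{1,\alpha}$ estimate, applied to $R^{-2}w(R\,\cdot)$ with $R\to\infty$, would make $Dw$ constant.
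\end{proof}

\section{Gradient regularity}\label{S:grad}

Since $\cF$ is invariant under scaling, we may assume that the sum of norms in \eqref{eq:est} is at most $1$. For $x_0\in\overline{B_{1/2}}$ put
\[
z=(x_0',\Psi(x_0')),\qquad v=u-\frac{g(z)}{|D\mathfrak d(z)|}\,\mathfrak d^+,\qquad b=\max\{\bar a,1-\beta,\tfrac12\}.
\]
For $r\le1/4$ we have, in $B_r(x_0)$,
\begin{equation}\label{eq:v}
|F^\pm(D^2v,x)|\le Cr^{\alpha(x_0)-1}\max\{1,(r/\rho)^b\},\qquad|v^+_\nu-v^-_\nu|\le Cr^{\alpha(x_0)}.
\end{equation}
Indeed, the first quantity is at most $C(\rho^{-a(x)}+\rho^{\beta-1})$, and $r^{-a(x)}\le e^Lr^{-a(x_0)}$ by \ref{A2}. The second is at most $C|x-z|^\beta$, and $|x-z|\le Cr$ on $\Gamma\cap B_r(x_0)$.

\begin{Proposition}\label{Pro:point}
We have $E(v,B_r(x_0))\le Cr^{1+\alpha(x_0)}$ for all $r\le1/4$.
\end{Proposition}

\begin{proof}
Suppose not. Then there are problems with the same structural constants, points $x_k$ with exponents $\alpha_k\le\alpha_1$, and radii $s_k>0$ such that
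\[
\Theta_k:=\max_{s_k\le r\le1/4}r^{-1-\alpha_k}E(v_k,B_r(x_k))\to\infty.
\]
Let the maximum be attained at $r_k$. Since the $v_k$ are uniformly bounded, $r_k\to0$. Let $\ell_k$ be optimal on $B_{r_k}(x_k)$, and set
\[
w_k(x)=\frac{(v_k-\ell_k)(x_k+r_kx)}{\Theta_kr_k^{1+\alpha_k}},\qquad G_k^\pm(M,x)=\frac{F_k^\pm(t_kM,x_k+r_kx)}{t_k},
\]
where $t_k=\Theta_kr_k^{\alpha_k-1}$. Then $E(w_k,B_1)=1$. By \eqref{eq:growth}, $|w_k|\le CR^{1+\alpha_1}$ in $B_R$ for $1\le R\le1/(4r_k)$. By \ref{A1} and admissibility, along a subsequence $G_k^\pm(M,x)\to G^\pm(M)$ locally uniformly and $\nu_k(x_k')\to e$, with $(G^+,G^-,e)\in\cF$.

Let $\rho_k$ and $\mathfrak d_k$ be the functions $\rho$ and $\mathfrak d$ of the $k$-th problem, evaluated at $x_k+r_kx$ and divided by $r_k$. For fixed $R$ and large $k$, \eqref{eq:v} gives in $B_R$
\begin{equation}\label{eq:wk}
|G_k^\pm(D^2w_k,x)|\le C_R\Theta_k^{-1}\max\{1,\rho_k^{-b}\},\qquad|(w_k)^+_\nu-(w_k)^-_\nu|\le C_R\Theta_k^{-1}.
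\end{equation}

Assume first that $\rho_k(0)$ stays bounded. Along a subsequence, the rescaled interfaces converge to a hyperplane with normal $e$. Put $\phi_k=|\mathfrak d_k|+|\mathfrak d_k|^{2-b}$. Its normal derivative jumps by at least $2$ across the interface. Off the interface, in $B_R$ and for large $k$,
\[
\mathcal M^-(D^2\phi_k)\ge c\rho_k^{-b}-C_Rr_k^\beta\rho_k^{\beta-1}\ge\tfrac c2\rho_k^{-b},
\]
because $\rho_k\le C_R$ and $1-\beta\le b$.

If $C_R'$ is large, \eqref{eq:wk} shows that $\underline w_k=w_k+C_R'\Theta_k^{-1}\phi_k$ satisfies $\mathcal M^+(D^2\underline w_k)\ge0$ off the interface. It also shows that no smooth function touches $\underline w_k$ from above on the interface. Thus $\underline w_k\in\underline\cS$ in $B_R$. In the same way $w_k-C_R'\Theta_k^{-1}\phi_k\in\overline\cS$.

By Lemma \ref{Lm:compact} and a diagonal argument, a subsequence of $w_k$ converges locally uniformly to some $w\in\cS$. By \eqref{eq:wk} and the stability of viscosity solutions, $G^\pm(D^2w)=0$ on the two sides of the limiting hyperplane. By Lemma \ref{Lm:flat}(b), a translate of $w$ is an entire solution of $(G^+,G^-,e)$.

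If instead $\rho_k(0)\to\infty$ along a subsequence, we argue in the same way with $\phi_k=|x|^2$. The limit solves one of the equations $G^\pm(D^2w)=0$ in $\R^d$, so it is an entire solution of $(G^+,G^+,e)$ or $(G^-,G^-,e)$.

In both cases $E(w,B_1)=1$ and $|w|\le C(1+|x|)^{1+\alpha_1}$. This contradicts $\alpha_1<\alpha_*(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Since $\alpha(x_0)\ge\min\{\alpha_1,1-\bar a\}>0$, the optimal affine functions in Proposition \ref{Pro:point} converge along dyadic radii. Also, $\mathfrak d^+$ is $C^{1,\beta}$ on each side of $\Gamma$. So for each $x_0\in\overline{\Omega^\pm_{1/2}}$ there is an affine $\ell_{x_0}$ with bounded coefficients such that
\[
|u(x)-\ell_{x_0}(x)|\le C|x-x_0|^{1+\alpha(x_0)}\qquad\text{in }\overline{\Omega^\pm}\cap B_{1/4}(x_0).
\]
Let $x,y\in\overline{\Omega^\pm_{1/2}}$ with $r=|x-y|\le1/8$. The set $\Omega^\pm\cap B_r(x)$ contains a ball of radius $cr$. On this ball,
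\[
|\ell_x-\ell_y|\le C\big(r^{1+\alpha(x)}+r^{1+\alpha(y)}\big)\le Cr^{1+\alpha(x)}
\]
by \ref{A2}. Hence $|Du(x)-Du(y)|\le Cr^{\alpha(x)}$. For $r>1/8$ this follows from the bound on $Du$.
\end{proof}

\section{A singularity created by the interface}\label{S:example}

\subsection{Almost affine operators}
We call an operator \emph{$\eta$-affine} if, on every ball of matrices of any radius $r$, it is within $\eta r$ of an affine function. The next lemma is an instance of Caffarelli's perturbation method \cite{C}.

\begin{Lemma}\label{Lm:affine}
For $0<\alpha<1$ there is $\eta=\eta(d,\lambda,\Lambda,\alpha)>0$ such that every $\eta$-affine $F\in\mathcal E(\lambda,\Lambda)$ satisfies the estimate in Theorem \ref{Thm:example}(i).
\end{Lemma}

\begin{proof}
We claim that, for suitable $r$ and $\eta$, every solution with $|v|\le1$ in $B_1$ admits a quadratic polynomial $\pi$ with bounded coefficients such that $F(D^2\pi)=0$ and $|v-\pi|\le r^{2+\alpha}$ in $B_r$.

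Suppose this fails for a sequence with $\eta_j\to0$. Along a subsequence, the operators converge to a linear one, and the solutions converge to a solution of the limit equation. The second order Taylor polynomial of that solution approximates it within $Cr^3\le r^{2+\alpha}/2$ in $B_r$, if $r$ was fixed small. Adding $o(1)|x|^2$ makes the polynomial a solution of the $j$-th equation, a contradiction.

The hypotheses are invariant under $F\mapsto F(M_0+t\,\cdot)/t$ when $F(M_0)=0$. So the claim can be iterated at every point.
\end{proof}

\subsection{Building blocks}
We first take $d=25$. From now on, points are written $Z=(x,y,t)\in\R^{12}\times\R^{12}\times\R$, and the interface is $\{t=0\}$. We put
\[
X=(x,t),\qquad Y=(y,t),\qquad\mathcal RZ=(y,x,-t).
\]
The constants $C,c$ are absolute. Five parameters $\kappa,\delta,\eps,\sigma,\vartheta$ will be fixed in this order, each small enough in terms of the previous ones.

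Let $\Sigma=\{\omega=(\omega_x,\omega_t)\in\R^{13}:|\omega|=1,\ \omega_t\ge0\}$ and $P(X)=t^2-|x|^2/12$. We work in the quotient $\mathbb S=S(13)/\R D^2P$, with the quotient norm $\|\cdot\|$, and regard functions on $\mathbb S$ as functions on $S(13)$.

A matrix is \emph{axial} if $M_{xx}\in\operatorname{span}\{I,e\otimes e\}$ and $M_{xt}\in\R e$ for some unit vector $e\in\R^{12}$. The trace, the block $M_{xt}$ and axiality are well defined on $\mathbb S$. The Hessian of a function of $(|x|,t)$ is axial, and its restriction to $x^\perp\subset\R^{12}$ is a multiple of the identity.

\smallskip
\emph{The harmonic part.} For $t>0$ let
\[
U_\eps(X)=\fint_{S^{11}}\operatorname{Re}(t+ie\cdot x)^{2+\eps}\,de,\qquad\dot U=\p_\eps U_\eps|_{\eps=0}.
\]
Then $U_\eps$ is harmonic, homogeneous of degree $2+\eps$, and a function of $(|x|,t)$, and $U_0=P$. Its angular part solves a linear ODE that is singular only at the poles. So $U_\eps$ extends smoothly in $(\eps,X)$ to the complement of $\{x=0,\,t\le0\}$.

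For $\omega\in\Sigma$ define $B_\eps(\omega)=\eps^{-1}D^2U_\eps(\omega)\in\mathbb S$ and $B_0(\omega)=D^2\dot U(\omega)\in\mathbb S$. These are traceless, axial, and smooth in $(\eps,\omega)$ up to $\eps=0$. If $\psi$ is the angle between $\omega$ and $e_t$, then $(B_0)_{xt}=-q(\psi)\,\omega_x/|\omega_x|$, where
\[
q(\psi)=2\fint e_1\arctan(e_1\tan\psi)\,de,\qquad q'(\psi)=2\fint\frac{e_1^2\,de}{\cos^2\psi+e_1^2\sin^2\psi}\ge\frac16.
\]
Hence, for small $\eps$,
\begin{equation}\label{eq:bilip}
|(B_\eps(\omega)-B_\eps(\bar\omega))_{xt}|\ge c|\omega-\bar\omega|.
\end{equation}

\smallskip
\emph{The coupling term.} Identify $\R^{12}$ with the quaternionic columns $\mathbb H^3$. For $v\in\mathbb H^3$ let
\[
H_v=\begin{pmatrix}0&v_3&\bar v_2\\ \bar v_3&0&v_1\\ v_2&\bar v_1&0\end{pmatrix},\qquad Q_v(x)=\tfrac12\langle H_vx,x\rangle.
\]
As a real map, $H_v$ is symmetric and traceless, and it commutes with right multiplication by quaternions. So its eigenspaces have dimension at least $4$, and its extreme eigenvalues differ by at least $c|v|$. Let $J$ be right multiplication by $i$. For $\xi\in\R^{12}$ put
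\[
b_0(\xi)=\tfrac{11}{24}J\xi\otimes J\xi-\tfrac1{24}\big(|\xi|^2I-\xi\otimes\xi\big).
\]
Since $J\xi\perp\xi$ and $Q_v(J\xi)=Q_v(\xi)$, we have
\begin{equation}\label{eq:b0}
\tr b_0(\xi)=0,\quad b_0(\xi)\xi=0,\quad b_0(\xi):H_v=Q_v(\xi),\quad-\tfrac{|\xi|^2}{24}I\le b_0(\xi)\le\tfrac{|\xi|^2}2I.
\end{equation}

Fix a smooth nonincreasing $\gamma_0$ with $\gamma_0(z)=1$ for $z\le0$ and $\gamma_0(z)=e^{-z}$ for $z\ge1$. Define
\[
\gamma(s)=\gamma_0(\kappa s),\quad\phi(s)=\exp\int_0^s\gamma,\quad\chi(s)=e^{-s}\phi(s),\quad\mu=15\gamma-\gamma^2-\gamma'.
\]
Then $\phi(s)=e^s$ for $s\le0$, and $\phi$ increases to a finite limit $K=K(\kappa)$. Also $|\gamma'|+|\gamma''|\le C\kappa\gamma$ and $0<\mu\le\min\{15,C\gamma\}$. From $|\gamma'|\le C\kappa$ we get $\chi\le\exp(-c(1-\gamma)^2/\kappa)$. Since $\chi'=-(1-\gamma)\chi$, it follows that
\begin{equation}\label{eq:chi}
|\chi'|+|\chi''|+|\chi'''|\le C\sqrt\kappa.
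\end{equation}

To a point $(X,y)$ with $X\ne0$ and $t\ge0$ we attach
\[
\omega=X/|X|,\qquad s=\log(|y|/|X|),\qquad v=\phi(s)\,y/|y|,
\]
so that $v=y/|X|$ when $|y|\le|X|$. This identifies the rays of such points with $\Pi=\Sigma\times\{|v|<K\}$. We regard $s,\gamma,\gamma',\mu$ as functions of $r=|v|$. Since $r\p_r=\gamma^{-1}\p_s$,
\begin{equation}\label{eq:slow}
|r\p_r\gamma|+|r\p_r\gamma'|+|r\p_r\mu|\le C\kappa.
\end{equation}

The coupling term is the $2$-homogeneous function $Q_v(x)$, with $v=v(X,y)$. Extend $H_v$ by zero in the $t$ direction. The Hessian in $X$ of the coupling term is
\begin{align*}
N(\omega,v)={}&H_v-\gamma\,(H_v\omega\otimes\omega+\omega\otimes H_v\omega)\\
&+Q_v(\omega_x)\big[(\gamma^2+\gamma'+2\gamma)\,\omega\otimes\omega-\gamma I\big].
\end{align*}
By \eqref{eq:b0} and \eqref{eq:slow},
\begin{equation}\label{eq:N}
\begin{gathered}
\tr N=-\mu Q_v(\omega_x),\qquad b_0(\omega_x):N_{xx}=Q_v(\omega_x),\\
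|N|\le C|v|,\qquad|\p_vN|\le C,\qquad|\p_\omega N|\le CK\gamma.
\end{gathered}
\end{equation}

\subsection{The model operator}
For $p=(\omega,v)$ and $\bar p=(\bar\omega,\bar v)$ in $\Pi$, put
\begin{gather*}
M^0(p)=A\,B_\eps(\omega)+\delta N(\omega,v),\qquad A=e^{-\eps s_+},\\
\sD(p,\bar p)=\delta|v-\bar v|+\min\{\gamma,\bar\gamma\}\,|\omega-\bar\omega|.
\end{gather*}
Here $s_+=\max\{s,0\}$, and bars indicate evaluation at $\bar p$. We require $\delta K\le\kappa^2$ and $\eps\le\delta$. For a function $h$ on $\Pi$, changing $\omega$ at the point where $\gamma$ is smaller shows that
\begin{equation}\label{eq:crit}
|\p_vh|\le\eta\delta\ \text{ and }\ |\p_\omega h|\le\eta\gamma\quad\Longrightarrow\quad|h(p)-h(\bar p)|\le2\eta\,\sD(p,\bar p).
\end{equation}

\begin{Lemma}\label{Lm:read}
We have $\sD(p,\bar p)\le C\|M^0(p)-M^0(\bar p)\|$.
\end{Lemma}

\begin{proof}
Write $n=\|M^0(p)-M^0(\bar p)\|$. Restrict any representative of the difference to $\{\omega_x,\bar\omega_x\}^\perp\subset\R^{12}$. The result is the restriction of $\delta H_{v-\bar v}$ plus a multiple of the identity. This subspace has codimension at most $2$, so it meets both extreme eigenspaces of $H_{v-\bar v}$ nontrivially. Therefore $\delta|v-\bar v|\le Cn$.

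Assume $|v|\le|\bar v|$, so that $\bar A\le A$ and $\bar\gamma\le\gamma\le CA$. By \eqref{eq:N}, the $xt$ block gives
\[
|(AB_\eps(\omega)-\bar AB_\eps(\bar\omega))_{xt}|\le Cn+C\delta K\bar\gamma|\omega-\bar\omega|.
\]
Next, $\phi'=\gamma\phi\ge\bar\gamma$ between $s_+$ and $\bar s_+$. Hence
\[
\bar\gamma(1-\bar A/A)\le\eps\bar\gamma(\bar s_+-s_+)\le\eps|v-\bar v|\le Cn.
\]
Combining these two bounds with \eqref{eq:bilip},
\[
c\bar\gamma|\omega-\bar\omega|\le\frac{\bar\gamma}A|(AB_\eps(\omega)-\bar AB_\eps(\bar\omega))_{xt}|+C\bar\gamma(1-\bar A/A)\le Cn+C\delta K\bar\gamma|\omega-\bar\omega|.
\]
The last term is absorbed on the left.
\end{proof}

\begin{Lemma}\label{Lm:G0}
There is a $C\kappa$-affine function $G_0$ on $\mathbb S$ such that:
\begin{enumerate}
\item[(a)] $G_0-\tr$ is supported in $\{\|M\|\le C\}$, and $\frac13I\le DG_0\le9I$ almost everywhere;
\item[(b)] $h=G_0\circ M^0$ satisfies $|h|\le C\kappa$ and $|h(p)-h(\bar p)|\le C\kappa\,\sD(p,\bar p)$.
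\end{enumerate}
\end{Lemma}

\begin{proof}
The function $q$ is odd and smooth, with $q'>0$ on a neighbourhood of $[0,\pi/2]$. So there is a smooth, radial, compactly supported $k\ge0$ on $\R^{12}$ with $k(\xi)|\xi|^2\le1$, and with $k(\xi)|\xi|^2=\sin^2\psi$ when $|\xi|=q(\psi)$, $0\le\psi\le\pi/2$. Set
\[
\mathsf b=k\,b_0,\qquad\mathfrak b(M)=\mathsf b(M_{xt}):M_{xx}.
\]
Then $\mathsf b((B_0(\omega))_{xt})=b_0(\omega_x)$, and $\mathfrak b$ is smooth on $\mathbb S$.

Let $\mathcal K$ be the compact set of axial elements with $\|M\|\le C_0$, where $C_0$ bounds $B_\eps$. For a unit vector $e$ and $\xi\in\R e$, we have $b_0(\xi+\dot\xi):e\otimes e=O(|\dot\xi|^2)$. Together with \eqref{eq:b0}, this gives
\begin{equation}\label{eq:onK}
\mathfrak b(M)=0\quad\text{and}\quad D\mathfrak b(M)\dot M=\mathsf b(M_{xt}):\dot M_{xx}\qquad\text{for }M\in\mathcal K.
\end{equation}

By Lemma \ref{Lm:read}, the map $M^0(p)\mapsto\delta|v|$ is well defined and $C$-Lipschitz. Extend it to $\mathbb S$, and let $m$ be the maximum of this extension and $c\dist(\cdot,\mathcal K)$. If $c$ is small, then $m(M^0(p))=\delta|v|$ by \eqref{eq:N}. Let $\mu_1(r)=(\mu(r)-\kappa)_+$ for $r<K$ and $\mu_1(r)=0$ for $r\ge K$. Define
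\[
G_0=\tr+\Phi,\qquad\Phi=\mu_1(m/\delta)\,\mathfrak b.
\]

The support of $\Phi$ lies within $C\delta K$ of $\mathcal K$, and $|\mathfrak b|\le Cm$ within distance $1$ of $\mathcal K$. By \eqref{eq:slow} and \eqref{eq:onK},
\[
DG_0=I+\mu_1\mathsf b(M_{xt})+O(\kappa),
\]
where $\mathsf b$ acts on the $xx$ block. Since $0\le\mu_1\le15$ and $-\frac1{24}I\le\mathsf b\le\frac12I$, this proves (a).

Next consider a ball of radius $r$ that meets the support of $\Phi$. If $r\ge\kappa$, then $|\Phi|\le C\delta K\le C\kappa r$. If $r<\kappa$, then $\mathfrak b$ is within $Cr^2\le C\kappa r$ of an affine function on the ball. Let $\bar m$ be the supremum of $m$ over the ball. By \eqref{eq:slow},
\[
|\Phi-\mu_1(\bar m/\delta)\,\mathfrak b|\le C\kappa\,m\log(\bar m/m)\le C\kappa(\bar m-m)\le C\kappa r.
\]
Thus $G_0$ is $C\kappa$-affine.

For (b), use \eqref{eq:N} to write
\[
h=-\delta\min\{\mu,\kappa\}\,Q_v(\omega_x)+\mu_1(|v|)\big[\mathfrak b(M^0)-\delta Q_v(\omega_x)\big].
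\]
The first term is at most $C\delta K$. It satisfies $|\p_v|\le C\kappa\delta$ and $|\p_\omega|\le C\delta K\gamma$. The second term is supported in $\{\gamma\ge c\kappa\}$, a compact subset of $\Pi$ that depends only on $\kappa$. When $\eps=0$, the bracket is a smooth function of $(\delta,p)$ that vanishes to second order at $\delta=0$, by \eqref{eq:onK} and \eqref{eq:N}. So the second term has Lipschitz norm at most $C(\kappa)\delta^2$. This persists for small $\eps$, because $AB_\eps\to B_0$ in Lipschitz norm on that compact set. For small $\delta$, (b) follows from \eqref{eq:crit}.
\end{proof}

\subsection{A function with logarithmic Hessian}
Put $\varsigma=e^{-1/\eps^2}$. Fix a smooth $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $t\ge0$ and a new variable $R\ge0$, write $\zeta=\zeta(R/|X|)$ and define
\begin{gather*}
\hat R=|X|^{1-\zeta}R^\zeta,\qquad\tilde X=X+\varsigma\zeta R\,e_t,\\
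W=\eps^{-1}\big(\hat R^{-\eps}U_\eps(\tilde X)-P(X)\big)+P(X)\log\hat R,\\
V=R^{-1}\phi\big(\log(R/|\tilde X|)\big)\,Q_y(x).
\end{gather*}
The function $\mathcal U(X,y,R)=W+\delta V$ is smooth where $(X,R)\ne0$. It does not depend on $R$ where $R\le|X|$, and there $V=Q_y(x)/|X|$. Define
\[
w_1(Z)=\begin{cases}\mathcal U(X,y,|y|),&t\ge0,\\ \mathcal U((x,0),y,|Y|)+t\,\mathcal U_t((x,0),y,|Y|),&t\le0,\end{cases}
\]
and set $w=w_1+w_1\circ\mathcal R$. Away from the origin, $w$ is smooth in each closed half-space and $C^1$ across $\{t=0\}$. Moreover $w\circ\mathcal R=w$ and, for $l>0$,
\begin{equation}\label{eq:log}
w(lZ)=l^2w(Z)+l^2\log l\;\mathcal P(Z),\qquad\mathcal P=t^2-\frac{|x|^2+|y|^2}{12}.
\end{equation}

Let $S^+=\{|Z|=1,\ t\ge0\}$. For $Z\in S^+$, let $p(Z)\in\Pi$ be the parameter attached to $(\tilde X,y)$, where $R=|y|$. The map from $\Pi$ to $S^+$ that sends a parameter to the unit vector on its ray satisfies $|\p_v|\le C$ and $|\p_\omega|\le e^{-s_+}\le C\gamma$. The homogeneous map $Z\mapsto(\tilde X,y)$ is $C\varsigma$-close to the identity in Lipschitz norm. So \eqref{eq:crit} gives
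\begin{equation}\label{eq:Z}
\delta|Z-\bar Z|\le C\,\sD(p(Z),p(\bar Z)).
\end{equation}

\begin{Lemma}\label{Lm:log}
The map $Z\mapsto D^2_Xw(Z)-M^0(p(Z))\in\mathbb S$ has supremum and Lipschitz constant at most $C\sqrt\kappa\,\delta$ on $S^+$.
\end{Lemma}

\begin{proof}
Where $|y|\ge2|X|$ we have $\hat R=|y|$ and $\tilde X=X+\varsigma|y|e_t$. There $D^2_Xw_1=M^0(p(Z))$ in $\mathbb S$ exactly. Where $|y|\le3|X|$, both sides converge in Lipschitz norm to $B_0+\delta N$ as $\eps\to0$, since $W\to\dot U$ smoothly.

It remains to estimate $D^2_X(w_1\circ\mathcal R)$ on $S^+$, or equivalently $D_Y^2w_1$ on the lower unit hemisphere. We must bound by $C\sqrt\kappa\,\delta$ every derivative of $w_1$ of order two or three that contains at least two derivatives in $Y$. From now on $R=|Y|$.

\emph{The region $R\le2|x|$.} As $\eps\to0$, $w_1$ converges smoothly to
\[
\dot U(x,0)+t\,\dot U_t(x,0)+\delta\,Q_y(x)\,|x|^{-1}\chi\big(\log(R/|x|)\big).
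\]
The first two terms are affine in $Y$. In the third, $Q_y$ is linear in $y$, so at least one derivative falls on $\chi$. The result vanishes for $R\le|x|$, and otherwise is bounded by \eqref{eq:chi}.

\emph{The region $R\ge2|x|$.} Here $R\asymp1$ and $\tilde X=(x,\tilde t)$ with $\tilde t=\varsigma R$. Put $r=|\tilde X|\ge c\varsigma$. Then
\[
w_1=\eps^{-1}R^{-\eps}\big(U_\eps+t\,\p_tU_\eps\big)(\tilde X)+(\log R-\eps^{-1})P(x,0)+\delta V+\delta tV_t,
\]
where
\[
V=Q_y(x)\,r^{-1}\chi(\log(R/r)),\qquad V_t=-\tilde t\,r^{-2}R^{-1}Q_y(x)\,\phi'(\log(R/r)).
\]
At most one derivative is taken in $x$. We sort the resulting terms into four groups.

First, since $|\phi^{(j)}(\log(R/r))|\le CKr^\kappa$ for $1\le j\le4$, all terms coming from $tV_t$ are at most $CK\varsigma r^{\kappa-1}\le CK\varsigma^\kappa$.

Second, consider the other terms in which $j\ge1$ derivatives fall on $\tilde t$. Those coming from $U_\eps$ are at most $C\eps^{-1}\varsigma^jr^{\eps-j}\le C\eps^{-1}\varsigma^\eps$, by homogeneity. Those coming from $V$ are at most $CK\varsigma^jr^{1-j}\le CK\varsigma$.

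Third, in the remaining terms with $U_\eps$ or $P$, some derivative falls on $R^{-\eps}$ or on $\log R$. For $1\le j\le3$ we have $\eps^{-1}\p_R^jR^{-\eps}=-(1+O(\eps))\,\p_R^j\log R$. So these terms sum to at most
\[
C\eps+C\sum_{i=0}^1\Big(\big|D_x^iU_\eps(\tilde X)-D_x^iP(x,0)\big|+\big|D_x^i\p_tU_\eps(\tilde X)\big|\Big).
\]
This tends to zero uniformly, because $U_\eps\to P$ in $C^1$ on bounded subsets of $\{t\ge0\}$ and $D_x\p_tU_\eps(\tilde X)=\eps r^\eps(B_\eps)_{xt}$.

Fourth, in the remaining terms with $V$, some derivative falls on $\chi$. Their contribution to the derivative of $w_1$ is at most $C\sqrt\kappa\,\delta$, by \eqref{eq:chi}.

Since $\varsigma^\eps=e^{-1/\eps}$, the first three groups tend to zero as $\eps\to0$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:example}}
By \eqref{eq:log}, the function
\[
u=|Z|^{-\sigma}\big(w-\mathcal P\log|Z|-\mathcal P/\sigma\big),\qquad u(0)=0,
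\]
is homogeneous of degree $2-\sigma$. It lies in $C^1(\R^{25})$, is smooth in each closed half-space away from the origin, and satisfies $u\circ\mathcal R=u$. It is nonzero for small $\sigma$.

As $\sigma\to0$, we have $u+\mathcal P/\sigma\to w$ smoothly near $S^+$ within $\{t\ge0\}$. Define a linear function on $S(13)$ by
\[
\ell(M)=-\sigma\,\frac{M:D^2P}{D^2P:D^2P}.
\]
Since $D^2_X\mathcal P=D^2P$, we have in $C^1(S^+)$
\[
\ell(D_X^2u)\to1,\qquad M^1:=\frac{D_X^2u}{\ell(D_X^2u)}\to D^2_Xw\quad\text{as $\mathbb S$-valued maps}.
\]

Fix $\sigma$ and then $\vartheta>0$ small, and consider on $S^+$
\[
E(Z)=M^0(p(Z))-M^1(Z),\qquad e(Z)=G_0(M^0(p(Z)))+\vartheta\,\frac{\Delta_yu}{\ell(D^2_Xu)}.
\]
By Lemma \ref{Lm:G0}(b), Lemma \ref{Lm:log} and \eqref{eq:Z}, both are bounded by $C\sqrt\kappa$, and their increments are at most $C\sqrt\kappa\,\sD(p(Z),p(\bar Z))$. For small $\kappa$, Lemma \ref{Lm:read} then gives
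\[
\sD(p(Z),p(\bar Z))\le C\|M^1(Z)-M^1(\bar Z)\|.
\]
Hence $E$ and $e$ are $C\sqrt\kappa$-Lipschitz functions of $M^1(Z)$, which ranges over a subset of $\{\|M\|\le C\}$. Extend them componentwise by McShane's formula, truncate, and cut off. This gives $C\sqrt\kappa$-Lipschitz maps $\tilde E:\mathbb S\to\mathbb S$ and $\tilde e:\mathbb S\to\R$ with support in $\{\|M\|\le C\}$. The function
\[
G(M)=G_0(M+\tilde E(M))-\tilde e(M)
\]
satisfies $G(M^1)=-\vartheta\,\Delta_yu/\ell(D_X^2u)$ on $S^+$. Now define
\begin{gather*}
\hat G(M)=\begin{cases}\ell(M)\,G\big(M/\ell(M)\big),&\ell(M)>0,\\ \tr M,&\ell(M)\le0,\end{cases}\\
F^+(\mathsf M)=\hat G(\mathsf M_{XX})+\vartheta\tr\mathsf M_{yy},\qquad\mathsf M\in S(25).
\end{gather*}
Then $F^+(D^2u)=0$ on $S^+$, and hence in $\{t>0\}$ by homogeneity. Since $u\circ\mathcal R=u$, we also have $F^-(D^2u)=0$ in $\{t<0\}$. This proves (ii).

It remains to check ellipticity and (i). Consider a ball of matrices of radius $r$. Replacing $\tilde E$ and $\tilde e$ by their values at its centre changes $G$ by at most $C\sqrt\kappa\,r$. Next, $G-\tr$ is $C$-Lipschitz and supported in $\{\|M\|\le C\}$. So the function $l\mapsto l\,(G-\tr)(M/l)$, extended by $0$ for $l\le0$, is $C$-Lipschitz uniformly in $M$. Hence replacing $\ell$ by its value at the centre changes $\hat G$ by at most $C\sigma r$.

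On each ball, therefore, $\hat G$ is within $C\sqrt\kappa\,r$ either of the trace or of a translated and rescaled copy of $G_0$ plus a constant. The approximation is exact at the centre. By Lemma \ref{Lm:G0}, $\hat G$ is $C\sqrt\kappa$-affine and
\[
\tfrac14\tr N\le\hat G(M+N)-\hat G(M)\le10\tr N\qquad\text{for }N\ge0.
\]
So $F^+$ is uniformly elliptic.

The change of variables $y\mapsto y/\sqrt\vartheta$ turns $F^+$ into $\hat G(\mathsf M_{XX})+\tr\mathsf M_{yy}$. This operator is $C\sqrt\kappa$-affine, and its ellipticity constants are absolute. If $\kappa$ was chosen small in terms of $\alpha$, Lemma \ref{Lm:affine} applies to it. Changing variables back and using a covering argument gives (i) for $F^+$, and hence for $F^-$.

For $d>25$, add the Laplacian in the extra variables, let $\mathcal R$ fix them, take $u$ independent of them, and choose $\kappa$ small in terms of $d$ as well. \qed

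\end{document}
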